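\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}\newtheorem{Rem}{Remark}[section]
\newenvironment{Prob}[1]{\par\medskip\noindent{\bf\underline{Problem #1.}}\hspace{2mm}}{\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\title[Compressible flow under slip of friction type]{Strong solvability of the compressible Navier-Stokes equations with slip of friction type on the wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
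\begin{document}
\begin{abstract}
We prove local existence and uniqueness of a strong solution to the three-dimensional barotropic Navier-Stokes equations under the slip boundary condition of friction type (Tresca's law).
The data may be large, vacuum is allowed, and the viscosities range over all physical values.
For the pressure $\kappa\rho^\gamma$, $\gamma>3/2$, and a positive initial density, weak-strong uniqueness holds as well.
The proof rests on a quadratic bound, in a norm of Dini type, for the gradient of solutions to the Lam\'e system with friction.
This bound follows from a weighted inequality for the single layer potential, which we establish by the Mellin transform.
\end{abstract}
\maketitle

\section{Introduction}
Let a viscous gas fill a bounded domain $\Omega\subset\R^3$ with smooth boundary $\Gamma$ during a time interval $(0,T)$.
Its density $\rho\ge0$ and velocity $u$ obey
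\begin{align}
\rho'+\dv(\rho u)&=0&&\text{in }\Omega\times(0,T),\label{a.1}\\
\rho\big(u'+(u\cdot\nabla)u\big)-\dv S(\nabla u)+\nabla P(\rho)&=\rho f&&\text{in }\Omega\times(0,T),\label{a.2}\\
(\rho,u)&=(\rho_0,u_0)&&\text{at }t=0.\label{a.3}
\end{align}
A prime on a function of $t$ is its time derivative, $P$ is the pressure law, and $f$ is a given force.
The viscous stress is
\[
S(\nabla u)=\mu(\nabla u+{}^t\nabla u)+\lambda(\dv u)I,\qquad \mu>0,\quad 3\lambda+2\mu\ge0.
\]
Write $n$ for the outer unit normal and $\sigma_\tau$ for the tangential part of $S(\nabla u)n$.
On the wall we prescribe the \emph{slip boundary condition of friction type} (SBCF)
\begin{equation}
u\cdot n=0,\qquad|\sigma_\tau|\le g,\qquad\sigma_\tau\cdot u+g|u|=0\qquad\text{on }\Gamma\times(0,T).\label{a.4}
\end{equation}
The gas therefore sticks wherever the shear stress stays below the given threshold $g>0$, and it can slide only where the threshold is reached.
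The two regions are not known in advance.

For incompressible fluids SBCF goes back to Fujita \cite{F94}.
Saito \cite{S04} proved $H^2$-regularity for the Stokes problem, and Kashiwabara \cite{K13,K26} constructed strong solutions of the Navier-Stokes equations.
The $H^2$-theory for scalar equations with monotone boundary conditions is due to Brezis \cite{B72}.

For compressible fluids, local strong solutions are well known under linear boundary conditions; see \cite{Sol76}, \cite{CCK04} for vacuum, and \cite{KNP20} for Navier slip.
Under SBCF, Ne\v casov\'a, Ogorza{\l}y and Scherz \cite{NOS23} obtained global weak solutions for $P(\rho)=\kappa\rho^\gamma$, $\gamma>3/2$.
Dissipative solutions of a more general model are treated in \cite{NOS24}, and stochastic forces in \cite{T26}.
These results give no uniqueness, and the existence of strong solutions under SBCF is stated as an open problem in \cite[Section 1.4]{T26}.

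In this paper we solve that problem for a positive Lipschitz threshold (Theorem \ref{Thm e.1}).
For every $\rho_0\in W^{1,q}(\Omega)$, $q>3$, and every compatible $u_0\in H^2(\Omega)$, we find on some interval $(0,T')$ a unique solution with
\begin{equation}
\begin{cases}
\rho\in L^\infty(0,T';\Y),\quad\rho',\ \sqrt\rho\,u'\in L^\infty(0,T';L^2(\Omega)),\\
u\in L^\infty(0,T';H^2(\Omega))\cap H^1(0,T';H^1(\Omega)),\quad\nabla u\in L^{4/3}(0,T';\Y).
\end{cases}\label{a.5}
\end{equation}
Here $\Y$ is an algebra, defined in Section 2, with $W^{1,q}\subset\Y\subset H^1\cap L^\infty$.
We also show that in the absence of vacuum the weak solutions coincide with the strong one while it exists (Theorem \ref{Thm e.2}).

There are two reasons why the known methods do not apply.
First, $H^2$-regularity is enough for incompressible flow, but transport of the density calls for a Lipschitz velocity.
Second, the usual way to a Lipschitz velocity is a $W^{2,q}$-estimate for the Lam\'e system with $q>3$.
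Under SBCF a constant in such an estimate must grow exponentially with the size of the solution (Remark \ref{Rem d.1}).
This is too fast, since only a finite power of $\|u'(t)\|_{L^q}$ is known to be integrable in time.
In the norm of $\Y$, however, we obtain a quadratic bound.

The paper proceeds as follows.
Section 2 introduces $\Y$.
In Section 3 we prove a weighted inequality for the operator that maps a tangential force on a plane to the velocity it produces.
Weighted positivity as a route to boundary regularity is Maz'ya's method; see \cite{E00} for the fractional Laplacian and \cite{LM10} for the Lam\'e system.
Our multiplier is not a pointwise weight.
It contains an average over three rotations, and with it we reach all viscosities.

Section 4 contains the quadratic estimate for the stationary problem.
Section 5 is concerned with the Navier-Stokes equations.
There we estimate $u'$ by the technique of \cite{K13}: the friction is regularized, the initial velocity is adjusted to the regularization by an elliptic problem, and the equation is differentiated in time.
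The compatibility condition at vacuum is that of \cite{CCK04}.
Section 6 lists what remains open.

\section{Preliminaries}
We use the same symbols for spaces of scalar, vector and matrix functions.
The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $(\cdot,\cdot)$, $(\cdot,\cdot)_\Gamma$ are the inner products of $L^2(\Omega)$, $L^2(\Gamma)$.
Constants $C$ may depend on $\Omega,\lambda,\mu$, on a positive lower bound for $g$, and on the Lipschitz norm of $g$.
We set
\[
V=\{w\in H^1(\Omega)\mid w\cdot n=0\text{ on }\Gamma\},\qquad a_0(u,w)=\int_\Omega S(\nabla u):\nabla w\,dx.
\]
The form $a_0(w,w)$ dominates the square of the $L^2$-norm of the trace-free part of $\nabla w+{}^t\nabla w$.
Hence the generalized Korn-Poincar\'e inequality \cite[Theorem 10.17]{FN09} gives, on any bounded Lipschitz domain,
\begin{equation}
\|w\|_{H^1}^2\le C(m,M)\Big(a_0(w,w)+\int\varrho|w|^2dx\Big)\label{b.1}
\end{equation}
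whenever $\varrho\ge0$, $\int\varrho\,dx\ge m>0$ and $\|\varrho\|_{3/2}\le M$.

We say that a tangential field $\xi$ on $\Gamma$ is a \emph{friction force} for $u$ if
\begin{equation}
|\xi|\le g\quad\text{and}\quad\xi\cdot u=g|u|\qquad\text{a.e. on }\Gamma.\label{b.2}
\end{equation}
This means $\xi\in g\,\partial|u|$, so that $(\xi_1-\xi_2)\cdot(u_1-u_2)\ge0$ for any two such pairs.

Let $\varphi_D$ be the mean of $\varphi$ over a set $D$, and put $\osc(\varphi;D)=(|\varphi-\varphi_D|^2)_D^{1/2}$.
Throughout, $r_j=2^{-j}$.

\begin{Def}
The space $\Y$ consists of the $\varphi\in H^1(\Omega)$ for which
$\|\varphi\|_\Y=\|\varphi\|_\infty+[\varphi]+\|\nabla\varphi\|_\M$ is finite, where
\[
[\varphi]=\sup_{x\in\overline\Omega}\sum_{j\ge0}\osc\big(\varphi;\Omega\cap B_{r_j}(x)\big),\qquad
\|F\|_\M=\sup_{\|\psi\|_{H^1}\le1}\|\psi F\|_2.
\]
\end{Def}
The first quantity is a pointwise form of Dini mean oscillation (cf.~\cite{DK17}), and the second is a Sobolev multiplier norm \cite{MS09}.
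By $L^q(0,T;\Y)$ we mean the measurable $H^1$-valued functions whose $\Y$-norm is in $L^q(0,T)$.

\begin{Lem}\label{Lem b.1}
{\rm(i)} $\|\varphi\|_\infty\le C(\|\varphi\|_2+[\varphi])$, $\|F\|_\M\le C\|F\|_3$, and $W^{1,q}(\Omega)\subset\Y$ for $q>3$.

{\rm(ii)} $\|\varphi\psi\|_\Y\le C\|\varphi\|_\Y\|\psi\|_\Y$, and $\|h(\varphi)\|_\Y\le C\|h\|_{C^1}(1+\|\varphi\|_\Y)$ if $h$ is $C^1$ on a compact interval containing the range of $\varphi$.

{\rm(iii)} If $\Phi:\overline\Omega\to\overline\Omega$ is a bi-Lipschitz bijection with constant $L$, then $\|\varphi\circ\Phi\|_\Y\le C(L)\|\varphi\|_\Y$.

{\rm(iv)} The norm of $\Y$ is lower semicontinuous under convergence in $L^2(\Omega)$.
\end{Lem}
\begin{proof}
Means over two consecutive balls differ by at most $C$ times the oscillation over the larger one.
Summing at Lebesgue points gives the first claim of (i), and the others are Sobolev embeddings.
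For (ii), use the product and chain rules, together with the fact that $\varphi_D$ is the best constant approximation in $L^2(D)$.
For (iii), note that $\Phi$ maps $\Omega\cap B_r(x)$ into $\Omega\cap B_{Lr}(\Phi(x))$, a set of comparable measure, and that composition with $\Phi$ is an isomorphism of $H^1$.
Finally, each term of the norm is a supremum of lower semicontinuous functionals.
\end{proof}

\begin{Lem}\label{Lem b.2}
Let $0\le\rho_0\in\Y$, $P\in C^1([0,\infty))$, and $v\in L^\infty(0,T';H^2\cap V)$ with $\int_0^{T'}\|\nabla v\|_\Y\,dt\le1$.
Then $\rho'+\dv(\rho v)=0$, $\rho(0)=\rho_0$, has a unique bounded solution.
It is nonnegative, has the same mass as $\rho_0$, and satisfies
\[
\|\rho(t)\|_\Y+\|P(\rho(t))\|_\Y\le K,\qquad\|\rho'(t)\|_2+\|P(\rho)'(t)\|_2\le K\|v(t)\|_{H^2},
\]
with $K$ depending only on $\Omega$, $P$ and $\|\rho_0\|_\Y$.
\end{Lem}
\begin{proof}
The flow $\Phi_t$ of $v$ is a bi-Lipschitz bijection of $\overline\Omega$ with constant at most $e^C$, and
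\begin{equation}
\rho(t)\circ\Phi_t=\rho_0\exp\Big(-\int_0^t(\dv v(s))\circ\Phi_s\,ds\Big).\label{b.3}
\end{equation}
Lemma \ref{Lem b.1} and Minkowski's inequality give the first bound.
The second follows from the equation, because $H^2\subset L^\infty$.
\end{proof}

\section{A Weighted Inequality on the Plane}
\subsection{Statement}
In this section we identify $\R^2$ with $\mathbb C$, so that $\xi\cdot z=\re(\bar\xi z)$.
The angular modes of a function $z$ are defined by $z(re^{i\phi})=\sum_lz_l(r)e^{il\phi}$.
Fix $k\in[0,1/3]$ and set
\[
N\xi(x)=\frac1{2\pi}\int_{\R^2}\Big(\xi(y)+k\,\frac{x-y}{\bar x-\bar y}\,\overline{\xi(y)}\Big)\frac{dy}{|x-y|},\qquad
\T z(x)=k\sum_{\omega^3=1}\frac{\omega x}{\overline{\omega x}}\;\overline{z(\omega x)}.
\]
Then $(\T z)_l=3k\,\overline{z_{2-l}}$ if $3$ divides $l$, and $(\T z)_l=0$ otherwise.
Moreover
\begin{equation}
\int_{|x|=r}|\T z|\le3k\int_{|x|=r}|z|\qquad(r>0).\label{c.1}
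\end{equation}
For a bounded $\xi$ with compact support in $\R^2\setminus\{0\}$, let $D(\xi)=(D_1,D_2)$ be given by
\[
D_1=\int_0^\infty\xi_1\,\frac{dr}r,\qquad D_2=\int_0^\infty\big(3k\,\xi_3+\overline{\xi_{-1}}\big)\frac{dr}r.
\]
Every real linear map of the plane has the form $Mx=\alpha x+\beta\bar x$, and comparing modes gives
\begin{equation}
\int_{\R^2}\xi\cdot(I+\T)(Mx)\,\frac{dx}{|x|^3}=2\pi\re(\bar\alpha D_1+\beta D_2).\label{c.2}
\end{equation}

\begin{Prop}\label{Prop c.1}
For $\xi$ as above, the function $z=N\xi-N\xi(0)$ satisfies
\[
\int_{\R^2}\xi\cdot(z+\T z)\,\frac{dx}{|x|^3}\ge|D(\xi)|^2.
\]
\end{Prop}
Both sides are continuous in $\xi\in L^4$ when the support lies in a fixed annulus.
We may therefore assume that $\xi$ is smooth and has finitely many modes.

\subsection{The Mellin symbol}
We write $\hat h(\zeta)=\int_0^\infty h(r)r^{-\zeta-1}dr$, and for $m\ge1$ we put
\[
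\chi_m(\zeta)=\frac{2\,\Gamma(\frac{m+2+\zeta}2)\,\Gamma(\frac{m+1-\zeta}2)}{\Gamma(\frac{m-\zeta}2)\,\Gamma(\frac{m+1+\zeta}2)}.
\]
This function has neither zeros nor poles for $|\re\zeta|<1$, and $\chi_1(0)=1$, $\chi_2(0)=2$.

\begin{Lem}\label{Lem c.1}
Let $m\ge1$, and let $t_1,t_2,X,Y$ be the transforms of $\xi_{1+m}$, $\overline{\xi_{1-m}}$, $z_{1+m}/r$, $\overline{z_{1-m}}/r$.
For $-1<\re\zeta<0$,
\begin{equation}
\begin{aligned}
\chi_m\,(m+2+\zeta)X&=(m+1+\zeta)t_1+k(m-1-\zeta)t_2,\\
\chi_m\,(m-2-\zeta)Y&=k(m+1+\zeta)t_1+(m-1-\zeta)t_2.
\end{aligned}\label{c.3}
\end{equation}
The transform of $z_1/r$ is that of $\xi_1-k\overline{\xi_1}$ multiplied by $\nu_1=-\chi_1/(\zeta(2+\zeta))$.
\end{Lem}
\begin{proof}
Let $N_0$ and $N_2$ be the convolutions with $1/(2\pi|x|)$ and $x/(2\pi\bar x|x|)$, so that $N\xi=N_0\xi+kN_2\bar\xi$.
Here $N_0=(-\Delta)^{-1/2}$.
For $-2<\re\zeta<-1$, the Fourier transform of homogeneous functions \cite[Theorem IV.4.1]{SW71} gives
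\[
N_0(r^\zeta e^{il\phi})=\nu_l\,r^{1+\zeta}e^{il\phi},\qquad
\nu_l=\frac{\Gamma(\frac{|l|-1-\zeta}2)\,\Gamma(\frac{|l|+2+\zeta}2)}{2\,\Gamma(\frac{|l|+3+\zeta}2)\,\Gamma(\frac{|l|-\zeta}2)}.
\]
Since $\partial_xN_2=-\partial_{\bar x}N_0$, we also have
\[
N_2(r^\zeta e^{il\phi})=\nu_l\,\frac{l-1-\zeta}{l+3+\zeta}\,r^{1+\zeta}e^{i(l+2)\phi}.
\]
The identity $\Gamma(x+1)=x\Gamma(x)$ yields the stated form of $\nu_1$, and also
\[
\nu_{m+1}=\frac{m+1+\zeta}{\chi_m\,(m+2+\zeta)},\qquad\nu_{m-1}=\frac{m-1-\zeta}{\chi_m\,(m-2-\zeta)}.
\]
This proves the formulas with $N\xi$ in place of $z$ in the strip $-2<\re\zeta<-1$.
Now $N\xi$ is smooth and is $O(1/r)$ at infinity.
Subtracting its value at the origin therefore continues the transforms analytically to $-1<\re\zeta<0$.
\end{proof}

\begin{Lem}\label{Lem c.2}
For $\zeta=is$, $s\in\R$, the number $\chi_m$ is a positive multiple of $w=1-\epsilon\zeta$, where $0\le\epsilon\le(m(m+1)+s^2)^{-1}$.
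\end{Lem}
\begin{proof}
By symmetry let $s\ge0$.
We have $\chi_m\chi_{m+1}=(m+1+\zeta)(m-\zeta)$, whose argument is $-\beta_m$ with $\beta_m=\arctan\frac s{m(m+1)+s^2}$.
By Stirling's formula, $\arg\chi_m\to0$ as $m\to\infty$.
Thus $-\arg\chi_m=\beta_m-\beta_{m+1}+\beta_{m+2}-\cdots$, and this lies in $[0,\beta_m]$ because $\beta_m$ decreases to zero.
\end{proof}

\subsection{Positivity}
Put $f_1=3k$ if $m\equiv2$ and $f_2=3k$ if $m\equiv1\pmod3$, and let $f_1,f_2$ be zero otherwise.
The modes $1\pm m$ enter Proposition \ref{Prop c.1} through
\[
q_m=\re\big[t_1(\bar X+f_1\bar Y)+t_2(\bar Y+f_2\bar X)\big].
\]

\begin{Lem}\label{Lem c.3}
If $m\ge1$, $\zeta=is\ne0$, and \eqref{c.3} holds, then $q_m\ge0$.
\end{Lem}
\begin{proof}
Solving \eqref{c.3}, we get $(1-k^2)t_1=\chi_m(aX-kbY)$ and $(1-k^2)t_2=\chi_m(dY-kcX)$, where
\[
a=\frac{m+2+\zeta}{m+1+\zeta},\quad b=\frac{m-2-\zeta}{m+1+\zeta},\quad c=\frac{m+2+\zeta}{m-1-\zeta},\quad d=\frac{m-2-\zeta}{m-1-\zeta}.
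\]
By Lemma \ref{Lem c.2}, $q_m$ is a positive multiple of
\[
\re w\big[\alpha|Z_1|^2+\beta|Z_2|^2+k\delta_1Z_1\bar Z_2+k\delta_2Z_2\bar Z_1\big],
\]
with the following entries (congruences are modulo $3$):
\[
\begin{array}{l|cc|cc|cc}
&Z_1&Z_2&\alpha&\beta&\delta_1&\delta_2\\\hline
m\equiv0&X&Y&a&d&-c&-b\\
m\equiv1&X&Y+3kX&a+3k^2b&d&-(3d+c)&-b\\
m\equiv2,\ m\ge5&X+3kY&Y&a&d+3k^2c&-c&-(3a+b)\\
m=2&X&Y&a&d-3k^2b&3a-c&-b
\end{array}
\]
It suffices that $\re(w\alpha)$ and $\re(w\beta)$ be nonnegative and that
\begin{equation}
4\re(w\alpha)\re(w\beta)\ge k^2|w|^2(|\delta_1|+|\delta_2|)^2.\label{c.4}
\end{equation}
We have $\epsilon s^2<1$, $|w|^2\le1+\frac1{4m(m+1)}$, $|b|\le1$, and
\[
\re\frac w{l\pm\zeta}=\frac{l\mp\epsilon s^2}{l^2+s^2}\qquad(l\ge0).
\]
Consequently $\re(wa)\ge1$ for all $m$.
Also $\re(wd)=1-\epsilon\ge\frac12$ for $m=1$, and $\re(wd)\ge1-\frac1{m-1}$ for $m\ge2$.
So the conditions hold at $k=0$.
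They are affine in $k^2$, and it remains to check them at $k=1/3$.
There \eqref{c.4} reads $L\ge R$, where
\[
L=36\re(w\alpha)\re(w\beta),\qquad R=|w|^2(|\delta_1|+|\delta_2|)^2.
\]
Let $x=(m-1)^2/((m-1)^2+s^2)$.

(a) \emph{$m\equiv0$.} Here $|c|\le\frac52$, so $L\ge18$ and $R\le\frac{49}{48}\cdot\frac{49}4<13$.

(b) \emph{$m\equiv1$.} We have
\[
\alpha=\frac23\Big(1+\frac{m+1}{m+1+\zeta}\Big),\qquad3d+c=2+\frac{2(m-1)}{m-1-\zeta}.
\]
Hence $\re(w\alpha)\ge\frac23(1+\frac m{m+1}x)$ and $|\delta_1|\le2+2\sqrt x$.
For $m=1$ we have $x=0$, so $L\ge12$ and $R\le\frac{81}8$.
For $m\ge4$ we get $L\ge16(1+\frac45x)$, while Schwarz's inequality gives
\[
R\le\tfrac{81}{80}(3+2\sqrt x)^2\le\tfrac{81}{80}\cdot14\,(1+\tfrac45x)\le L.
\]

(c) \emph{$m\equiv2$, $m\ge5$.} We have
\[
\beta=\frac23\Big(1+\frac{m-1}{m-1-\zeta}\Big),\qquad3a+b=2+\frac{2(m+1)}{m+1+\zeta}.
\]
Hence $\re(w\beta)\ge\frac23(1+x)$, $|\delta_2|\le2+3\sqrt x$, and $|\delta_1|\le\frac74$.
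It follows that $L\ge24(1+x)$ and
\[
R\le\tfrac{121}{120}\big(\tfrac{15}4+3\sqrt x\big)^2\le\tfrac{121}{120}\cdot\tfrac{369}{16}(1+x)\le L.
\]

(d) \emph{$m=2$.} Put $v=1/(9+s^2)\le\frac19$ and $y=s^2/(1+s^2)$.
Then $\re(wa)\ge1+2v$ and $|a|^2=1+7v$.
Since $\epsilon\le\frac16$,
\[
\re(w\beta)=y\Big(1-\epsilon+\frac{1+3\epsilon}3(1-8v)\Big)\ge y\Big(\frac43-4v\Big).
\]
Thus $L\ge36(1+2v)(\frac43-4v)y\ge\frac{352}9y$.
Furthermore $3a-c=-4\zeta a/(1-\zeta)$, so $|\delta_1|=4|a|\sqrt y$, and $|\delta_2|^2=(1-8v)y$.
By Schwarz's inequality,
\[
R\le\tfrac{25}{24}\cdot5\,\big(4|a|^2+1-8v\big)y=\tfrac{25}{24}(25+100v)y\le\tfrac{25}{24}\cdot\tfrac{325}9\,y\le L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop c.1}]
Insert the factor $|x|^{2\delta}$, $0<\delta<\frac12$, in the integral.
By Plancherel's theorem the result is $\sum_{m\ge0}\int_\R q_m\,ds$, evaluated at $\zeta=-\delta+is$.
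Here
\[
q_0=\big((1-k)|\widehat{\re\xi_1}|^2+(1+k)|\widehat{\operatorname{Im}\xi_1}|^2\big)\re\nu_1.
\]
The sum is finite, the transforms of the modes of $\xi$ are entire and decay rapidly in $s$, and the symbols have at most polynomial growth.
For $\zeta=is\ne0$ we have $q_m\ge0$ for $m\ge1$ by Lemma \ref{Lem c.3}.
We also have $q_0\ge0$, because
\[
\re\frac{1-\epsilon\zeta}{-\zeta(2+\zeta)}=\re\frac{\frac12+\epsilon}{2+\zeta}>0.
\]
The only singularities on the imaginary axis are simple poles at $\zeta=0$, for $m=0$ and $m=2$.
In $q_0$ the singular part of $\nu_1$ is $-1/(2\zeta)$.
By \eqref{c.3}, the singular part of $q_2$ is $|3kt_1+t_2|^2\re(-1/(2\zeta))$.
As $\delta\to0$, the function $\re(-1/\zeta)=\delta/(\delta^2+s^2)$ tends to $\pi$ times the Dirac measure.
The remaining parts converge to their values on the axis, which are nonnegative since $\re(1/\zeta)=0$ there.
The integral in the proposition is therefore at least $\frac\pi2((1-k)|D_1|^2+|D_2|^2)\ge|D(\xi)|^2$.
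\end{proof}

\section{Lam\'e Problem with SBCF}
\subsection{Weak formulation and the main estimate}
In this section $g$ is a positive Lipschitz function on $\Gamma$, and $p\in H^1(\Omega)$, $F\in L^2(\Omega)$ are given.
\begin{Prob}{L}
Find $u\in V$ and a friction force $\xi$ for $u$ such that
\[
a_0(u,w)+(\xi,w)_\Gamma=(p,\dv w)+(F,w)\qquad(\forall w\in V).
\]
\end{Prob}

\begin{Thm}\label{Thm d.1}
Let $(u,\xi)$ solve Problem {\rm L}.

{\rm(i)} We have $\|u\|_{H^2}\le C(1+\|u\|_{H^1}+\|p\|_{H^1}+\|F\|_2)$.

{\rm(ii)} If $A=1+\|u\|_{H^1}+\|p\|_\Y+\|F\|_4$ is finite, then $\|\nabla u\|_\Y\le CA^2$.
\end{Thm}

\begin{Rem}\label{Rem d.1}
H\"older norms obey no polynomial local bound.
In the half-space $x_3>0$ take $\mu=g=1$, $p=0$, $F=0$, and $u=\psi(x_1,x_3)e_2$, where $\psi(0)=0$ and
\[
\partial_3\psi+i\,\partial_1\psi=\frac2\pi\arcsin\frac{x_1+ix_3}\epsilon.
\]
This solves the Lam\'e system with SBCF, and it sticks exactly on $|x_1|\le\epsilon$.
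In the unit half-ball, $|\nabla u|\le C\log(1/\epsilon)$ for small $\epsilon$.
But $\partial_3\psi$ rises from $0$ to $1$ over a distance $\epsilon$, so the $C^\alpha$-seminorm of $\nabla u$ is at least $\epsilon^{-\alpha}$.
Note also that $\nabla^2u\notin L^4$ near the edges of the stick region.
\end{Rem}

\subsection{Localization and second derivatives}
Fix $x_0\in\Gamma$. All constants below are uniform in $x_0$.
Let $\Psi$ be a chart that maps a neighborhood of $0$ in $\R^3_+=\{y_3>0\}$ onto a neighborhood of $x_0=\Psi(0)$ in $\Omega$.
Let $R(y)$ be a smooth field of rotations with $Re_3=-n\circ\Psi$ on $y_3=0$, chosen with $\Psi$ so that $R(0)=\nabla\Psi(0)$.
Take a smooth cutoff $0\le\eta\le1$, supported in the chart and in $B_1$, with $\eta=1$ near $0$.
With $J$ the surface Jacobian, define
\[
U=\eta\,{}^t\!R\,(u\circ\Psi),\qquad\tilde\xi=\eta J\,{}^t\!R\,(\xi\circ\Psi),\qquad\tilde g=\eta J\,(g\circ\Psi).
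\]
Then $\tilde g$ is Lipschitz, $\tilde g(0)=g(x_0)$, and on the plane $y_3=0$
\begin{equation}
U_3=0,\qquad|\tilde\xi|\le\tilde g,\qquad\tilde\xi\cdot U=\tilde g|U|.\label{d.1}
\end{equation}
We call $W\in H^1(\R^3_+)$ \emph{admissible} if it has bounded support and $W_3=0$ on the plane.
Taking $w\circ\Psi=\eta RW$ in Problem L, we obtain
\begin{equation}
\int_{\R^3_+}\mathbb A\nabla U:\nabla W+\int_{\R^2}\tilde\xi\cdot W=\int_{\R^3_+}(G_1:\nabla W+F_1\cdot W)\label{d.2}
\end{equation}
for admissible $W$.
The tensor $\mathbb A(y)$ is smooth and symmetric, and $\mathbb A(0)=S$ by isotropy.
The term $G_1$ is a linear combination of $u\circ\Psi$ and $p\circ\Psi$ with smooth compactly supported coefficients.
The term $F_1$ is such a combination of $F,p,u,\nabla u$, composed with $\Psi$.

\begin{Lem}\label{Lem d.1}
We have $u\in H^2(\Omega)$, and for every scalar $\varphi\in C^1(\overline\Omega)$
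\[
\|\varphi\nabla^2u\|_2\le C\big\|(|\varphi|+|\nabla\varphi|)(1+|u|+|\nabla u|)\big\|_2+C\big\|\varphi(|F|+|p|+|\nabla p|)\big\|_2.
\]
\end{Lem}
\begin{proof}
We argue in a boundary chart, the interior being simpler.
Let $\partial^h$ be a difference quotient parallel to the plane, and take $W=-\partial^{-h}(\varphi^2\partial^hU)$ in \eqref{d.2}.
Since $\tilde\xi\in\tilde g\,\partial|U|$ and $\tilde g$ is Lipschitz, monotonicity gives $\partial^h\tilde\xi\cdot\partial^hU\ge-C|\partial^hU|$.
The boundary term is thus bounded below by
\[
-C\int_{\R^2}\varphi^2|\partial^hU|\ge-C\int_{\R^3_+}\big(\varphi^2|\nabla\partial^hU|+2|\varphi||\nabla\varphi||\partial^hU|\big).
\]
For the principal term, apply \eqref{b.1} with $\varrho=1$ to $\varphi\,\partial^hU$, transported back to $\Omega$.
The commutators with $\varphi$ and $\partial^h$ are handled by Young's inequality.
Taking first $\varphi=1$, we find $\nabla\partial_\alpha U\in L^2$ for $\alpha=1,2$.
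For general $\varphi$ we may then let $h\to0$, which gives the stated bound for $\varphi\nabla\partial_\alpha U$.
Finally, the coefficient of $\partial_3^2U$ in the equation is invertible, so $\partial_3^2U$ is bounded pointwise by the other terms.
\end{proof}
The choice $\varphi=1$ proves Theorem \ref{Thm d.1}(i).
From now on $A<\infty$, so that
\begin{equation}
\|U\|_{W^{1,6}}+\|U\|_{C^{1/2}}+\|F_1\|_{L^4}\le CA.\label{d.3}
\end{equation}
With $G=G_1+(\mathbb A(0)-\mathbb A)\nabla U$, equation \eqref{d.2} becomes
\begin{equation}
\int S(\nabla U):\nabla W+\int_{\R^2}\tilde\xi\cdot W=\int(G:\nabla W+F_1\cdot W).\label{d.4}
\end{equation}
Let $B_r^+$ be the half-ball of radius $r$ at the origin and $B_r'$ its flat face. We put
\[
E(U,r)=\osc(\nabla U;B_r^+),\qquad\omega(r)=\osc(G;B_r^+)+r\,(|F_1|^2)_{B_r^+}^{1/2}.
\]
By \eqref{d.3}, $\omega(r)\le CAr^{1/4}+C\osc(p;\Omega\cap B_{Cr}(x_0))$. Hence
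\begin{equation}
\sum_{j\ge0}\omega(r_j)\le CA.\label{d.5}
\end{equation}

\subsection{Decay of the oscillation}
\begin{Lem}\label{Lem d.2}
There are a dyadic number $\theta\in(0,\frac12)$ and a constant $C$, depending only on $\lambda,\mu$, with the following property.
Let $U\in H^1(B_r^+)$ and $\tilde\xi\in L^\infty(B_r')$ satisfy $U_3=0$ on $B_r'$, and let \eqref{d.4} hold for admissible $W$ supported in $B_r$. Then
\begin{equation}
E(U,\theta r)\le\tfrac12E(U,r)+C\omega(r)+C\osc(\tilde\xi;B_r').\label{d.6}
\end{equation}
If moreover \eqref{d.1} holds with a bounded $\tilde g$, then
\begin{equation}
E(U,\theta r)\le\tfrac12E(U,r)+C\omega(r)+C\Big(\sup_{B_r'}\tilde g-\inf_{B_r'}\tilde g\Big)+\frac C{r^3}\int_{B_r'}|U|.\label{d.7}
\end{equation}
For solutions in a full ball, \eqref{d.6} holds without its last term.
\end{Lem}
\begin{proof}
By scaling let $r=1$. The number $\theta$ is fixed at the end.
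Suppose that \eqref{d.6} (case I) or \eqref{d.7} (case II) fails for every $C$.
After multiplying all functions by constants, we get a sequence of solutions, written without index, such that $E(U,1)=1$, $E(U,\theta)>\frac12$, and all terms carrying $C$ tend to zero.

By Poincar\'e's inequality there are affine maps $\ell$ such that $\tilde U=U-\ell$ is bounded in $H^1(B_1^+)$.
By the trace theorem, $\ell_3$ is bounded on $B_1'$, and in case II so is $\ell$.
After a bounded change of $\ell$ we may thus assume that on $B_1'$ we have $\ell_3=0$ in case I and $\ell=0$ in case II.
The constant matrices $S(\nabla\ell)$ and $G_{B_1^+}$ contribute only a constant boundary force.
So there are vectors $c\in\R^2$ with
\begin{equation}
\int_{B_1^+}S(\nabla\tilde U):\nabla W+\int_{B_1'}(\tilde\xi-c)\cdot W=o(1)\|W\|_{H^1}.\label{d.8}
\end{equation}
Test with $W=\psi e_\alpha$, $\alpha=1,2$, for a fixed $\psi\ge0$ with $\int_{B_1'}\psi=1$.
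This shows that $c-\int_{B_1'}\psi\tilde\xi$ is bounded.
In case I, a subsequence of $\tilde\xi-c$ therefore converges in $L^2(B_1')$ to a constant.
In case II we get $|c|\le\inf\tilde g+C$.

A weak limit $U_\infty$ of $\tilde U$ solves the homogeneous Lam\'e system.
In case I it has zero normal component and constant tangential stress on $B_1'$.
After subtraction of a linear map it extends by reflection to a solution in $B_1$.
In case II it vanishes on $B_1'$.
By the interior and Dirichlet estimates for constant coefficients, $E(U_\infty,\theta)\le C_0\theta$ with $C_0=C_0(\lambda,\mu)$.

Now take $W=\psi^2(\tilde U-U_\infty)$ in \eqref{d.8}, where $\psi$ is a cutoff equal to $1$ on $B_{1/2}$.
In case I the boundary term tends to zero by compactness of the trace.
In case II it equals
\[
\int_{B_1'}\psi^2(\tilde\xi-c)\cdot U\ge\int_{B_1'}\psi^2(\tilde g-|c|)|U|\ge-C\int_{B_1'}|U|\to0.
\]
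By \eqref{b.1}, $\tilde U\to U_\infty$ strongly in $H^1(B_{1/2}^+)$.
Hence $\frac12\le C_0\theta$, which is false for small $\theta$.
In a full ball the same argument applies without boundary terms.
\end{proof}
We always have $E(U,r/2)\le CE(U,r)$.
So if $E(U,\theta r_j)\le\frac12E(U,r_j)+\epsilon_j$ for all $j$, then
\begin{equation}
\sum_{j=i}^JE(U,r_j)\le CE(U,r_i)+C\sum_{j=i}^J\epsilon_j\qquad(0\le i\le J).\label{d.9}
\end{equation}

\subsection{Proof of the main estimate}
The next lemma is the point at which Section 3 is used.
It makes the last term of \eqref{d.7} summable down to the scale on which the gas is seen to slide.

\begin{Lem}\label{Lem d.3}
For all $J\ge0$,
\[
\Sigma_J:=\int_{\R^2\cap\{r_J<|y|<1\}}\frac{|U|}{|y|^3}\,dy\le C\big(A^2+2^J|U(0)|\big).
\]
\end{Lem}
\begin{proof}
\emph{Step 1: a representation on the plane.}
Let $U_\xi$ be the single layer potential with density $2\tilde\xi$ for Kelvin's matrix
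\[
\frac1{8\pi\mu(\lambda+2\mu)}\Big((\lambda+3\mu)\frac I{|y|}+(\lambda+\mu)\frac{y\otimes y}{|y|^3}\Big).
\]
It is continuous, and $\|\nabla U_\xi\|_{L^2}\le C$.
By reflection symmetry, $\int_{\R^3_+}S(\nabla U_\xi):\nabla W=\int_{\R^2}\tilde\xi\cdot W$ for admissible $W$.
On the plane $U_\xi$ is tangential and equals $c_0N\tilde\xi$, with
\[
c_0=\frac{3\lambda+7\mu}{4\mu(\lambda+2\mu)}>0,\qquad k=\frac{\lambda+\mu}{3\lambda+7\mu}\in\Big(0,\frac13\Big).
\]
The function $\Theta=U+U_\xi$ satisfies \eqref{d.4} without the boundary term.
By \eqref{d.5}, \eqref{d.6} and \eqref{d.9}, the numbers $E_j=E(\Theta,r_j)$ satisfy $\sum_jE_j\le CA$.

Let $\ell_j$ be the affine map with the same mean and the same mean gradient as $\Theta$ on $B_{r_j}^+$.
Let $M_j$ be the $2\times2$ tangential block of $\nabla\ell_j$.
The Poincar\'e and trace inequalities give
\[
|\nabla\ell_j-\nabla\ell_{j+1}|+r_j^{-1}|\ell_j(0)-\ell_{j+1}(0)|+r_j^{-3}\int_{B_{r_j}'}|\Theta-\ell_j|\le CE_j.
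\]
Since $\Theta$ is continuous, it follows that $|\ell_j(0)-\Theta(0)|\le C\sum_{i\ge j}r_iE_i$.
Put $M(r)=M_j$ for $r_{j+1}<r\le r_j$.
On $B_1'$ we then have $\Theta(y)=\Theta(0)+M(|y|)y+h(y)$, where
\begin{equation}
\sup_j|M_j|+\sum_j|M_j-M_{j+1}|+\int_{B_1'}\frac{|h|}{|y|^3}\le CA.\label{d.10}
\end{equation}
Let $\xi^J$ be the restriction of $\tilde\xi$ to $|y|>r_J$, and put $z^J=N\xi^J-N\xi^J(0)$.
Because $\tilde\xi$ is bounded, $|N(\tilde\xi-\xi^J)|\le Cr_J$ everywhere.
Hence on $B_1'$
\begin{equation}
U+c_0z^J=M(|y|)y+e,\qquad|e|\le|h|+|U(0)|+Cr_J.\label{d.11}
\end{equation}

\emph{Step 2: the weighted test.}
Apply $I+\T$ to \eqref{d.11}, multiply by $\xi^J|y|^{-3}$, and integrate over the plane.
Write $D^j=D(\xi^j)$, so that $D^0=0$.

By \eqref{d.1}, \eqref{c.1} and $|\tilde g(y)-g(x_0)|\le C|y|$, the term with $U$ is at least
\[
(1-3k)g(x_0)\Sigma_J-C\int_{r_J<|y|<1}\frac{|U|}{|y|^2}\ge(1-3k)g(x_0)\Sigma_J-C\big(A+2^J|U(0)|\big).
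\]
Here we used $|U(y)|\le|U(0)|+CA|y|^{1/2}$.
By Proposition \ref{Prop c.1}, the term with $z^J$ is at least $c_0|D^J|^2$.
By \eqref{c.2}, the term with $M$ is a sum over $j<J$ of a fixed bilinear form in $M_j$ and $D^{j+1}-D^j$.
Summation by parts and \eqref{d.10} bound it by $CA\max_{j\le J}|D^j|$.
The term with $e$ is at most $C(A+2^J|U(0)|)$.
Since $k<1/3$ and $g$ is bounded below, we arrive at
\[
\Sigma_J+|D^J|^2\le CA\max_{j\le J}|D^j|+C\big(A+2^J|U(0)|\big).
\]
The right-hand side increases with $J$, so it also bounds $\max_{j\le J}|D^j|^2$.
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm d.1}(ii)]
Now let $E_j=E(U,r_j)$.
We split $B_{r_j}'$ into dyadic rings, and apply Lemma \ref{Lem d.3} to the rings of radius at least $r_J$ together and to each smaller ring separately. This gives
\[
\sum_{j\le J}r_j^{-3}\int_{B_{r_j}'}|U|\le C\Sigma_{J+1}+C\sum_{i>J}8^{J-i}\Sigma_{i+1}\le C\big(A^2+2^J|U(0)|\big).
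\]
By \eqref{d.5}, \eqref{d.7} and \eqref{d.9},
\begin{equation}
\sum_{j\le J}E_j\le C\big(A^2+2^J|U(0)|\big).\label{d.12}
\end{equation}
We claim that
\begin{equation}
\sum_{j\ge0}E_j\le CA^2.\label{d.13}
\end{equation}
This follows from \eqref{d.12} if $U(0)=0$.
Otherwise let $J\ge0$ be the first integer with $2^J|U(0)|\ge A^2$.
Since $|U(0)|\le CA$, the right-hand side of \eqref{d.12} is then at most $CA^2$.
As $\tilde\xi$ is bounded, \eqref{d.6} gives $E_j\le CA$ for all $j$.
Therefore $(|\nabla U|^2)_{B_{r_j}^+}^{1/2}\le CA^2(1+j-J)$ for $j\ge J$.
Summing the Poincar\'e and trace inequalities over smaller balls, we obtain
\[
\big(|U-U(0)|^2\big)_{B_{r_j}'}^{1/2}\le CA^2r_j(1+j-J)\le C\,2^{J-j}(1+j-J)\,|U(0)|.
\]
On the other hand \eqref{d.1} implies, also at points where $U(y)=0$,
\[
\Big|\tilde\xi(y)-g(x_0)\frac{U(0)}{|U(0)|}\Big|\le C|y|+C\,\frac{|U(y)-U(0)|}{|U(0)|}.
\]
Hence $\sum_{j\ge J}\osc(\tilde\xi;B_{r_j}')\le C$, and \eqref{d.6}, \eqref{d.9} give \eqref{d.13}.

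We return to the original variables.
By \eqref{d.3}, the terms produced by $\Psi$ and $R$ have oscillation at most $CAr^{1/2}$.
So $\sum_j\osc(\nabla u;\Omega\cap B_{r_j}(x_0))\le CA^2$ for every $x_0\in\Gamma$.
Next let $x\in\Omega$, with nearest boundary point $x_0$.
For $r_j\ge\frac12|x-x_0|$, the oscillation over $\Omega\cap B_{r_j}(x)$ is at most $C$ times that over $\Omega\cap B_{4r_j}(x_0)$.
For smaller radii we use the interior case of Lemma \ref{Lem d.2}, with $G=pI$ and $F_1=F$.
This proves $[\nabla u]\le CA^2$, and then $\|\nabla u\|_\infty\le CA^2$ by Lemma \ref{Lem b.1}(i).
Finally, Lemma \ref{Lem d.1} yields
\[
\|\nabla^2u\|_\M\le C\big(1+\|u\|_{W^{1,\infty}}+\|F\|_3+\|p\|_\Y\big)\le CA^2.\qedhere
\]
\end{proof}

\section{Navier-Stokes Problem with SBCF}
\subsection{Weak formulation}
We give \eqref{a.1}--\eqref{a.4} the following meaning.
\begin{Prob}{NS}
Find $(\rho,u)$ in the class \eqref{a.5}, with $\rho\ge0$, $u(t)\in V$, \eqref{a.1} and \eqref{a.3}, such that for a.e.~$t$ there is a friction force $\xi$ for $u(t)$ with
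\begin{equation}
\big(\rho(u'+(u\cdot\nabla)u-f),w\big)+a_0(u,w)+(\xi,w)_\Gamma=(P(\rho),\dv w)\qquad(\forall w\in V).\label{e.1}
\end{equation}
\end{Prob}
Because $u(t)\in H^2$, Green's formula shows that this is equivalent to \eqref{a.2} and \eqref{a.4} holding almost everywhere, with $\xi=-\sigma_\tau$.
A solution of Problem NS is called a \emph{strong solution}.

\subsection{Main theorem and uniqueness}
Our hypotheses on the data are these.
\begin{enumerate}[\quad({A}1)]
\item $P\in C^1([0,\infty))$ and $f\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;L^6(\Omega))$.
\item $g\in W^{1,\infty}(\Gamma\times(0,T))$ and $\inf g>0$.
\item $\rho_0\in\Y$, $\rho_0\ge0$ and $\rho_0\not\equiv0$.
\item $u_0\in H^2(\Omega)$ satisfies \eqref{a.4} with threshold $g(0)$, and for some $b_0\in L^2(\Omega)$
\[
-\dv S(\nabla u_0)+\nabla P(\rho_0)=\sqrt{\rho_0}\,b_0.
\]
\end{enumerate}
Any nonzero nonnegative $\rho_0\in W^{1,q}(\Omega)$, $q>3$, satisfies (A3).
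The existence of $b_0$ is automatic if $\inf\rho_0>0$.

\begin{Thm}\label{Thm e.1}
Let $\mu>0$ and $3\lambda+2\mu\ge0$, and assume {\rm(A1)--(A4)}.
Then there is $T'\in(0,T]$ such that Problem {\rm NS} has exactly one solution on $(0,T')$.
\end{Thm}
We begin with uniqueness. Existence occupies Sections 5.3 and 5.4.

\begin{Prop}\label{Prop e.1}
Two strong solutions with the same data coincide.
\end{Prop}
\begin{proof}
Put $w=u_1-u_2$, $r=\rho_1-\rho_2$, and $b=f-u_2'-(u_2\cdot\nabla)u_2\in L^2(0,T';L^6)$.
Constants $K$ may depend on the two solutions.
Subtract the two equations \eqref{e.1} and test with $w$.
The friction term is nonnegative, so
\[
\frac12\frac d{dt}\int_\Omega\rho_1|w|^2+a_0(w,w)\le\|\nabla u_2\|_\infty\int_\Omega\rho_1|w|^2+K(1+\|b\|_3)\|r\|_2\|w\|_{H^1}.
\]
Next, $r'+\dv(ru_1)=-\dv(\rho_2w)$, and $\|\dv(\rho_2w)\|_2\le C\|\rho_2\|_\Y\|w\|_{H^1}$ by the definition of the multiplier norm. Therefore
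\[
\frac d{dt}\|r\|_2^2\le\|\dv u_1\|_\infty\|r\|_2^2+K\|r\|_2\|w\|_{H^1}.
\]
By \eqref{b.1}, the function $y=\|r\|_2^2+\int\rho_1|w|^2$ satisfies, for some $c>0$,
\[
y'+c\|w\|_{H^1}^2\le K\big(1+\|\nabla u_1\|_\infty+\|\nabla u_2\|_\infty+\|b\|_3^2\big)y.
\]
The coefficient is integrable and $y(0)=0$, so $r=0$ and $w=0$.
\end{proof}

\subsection{Linearized and regularized problems}
Let $R_1,R_2\ge1$, and let $T'\le\min(T,R_1^{-2})$.
Denote by $\K$ the set of $v\in H^1(0,T';V)$ with
\[
\|v(0)\|_{H^2}\le\|u_0\|_{H^2},\quad\|v'\|_{L^2(0,T';H^1)}\le R_1,\quad\sup_t\|v\|_{H^2}\le R_2,\quad\int_0^{T'}\|\nabla v\|_\Y\,dt\le1.
\]
This set is convex and contains $0$.
It is compact in $C([0,T'];H^1)$, by the Arzel\`a-Ascoli theorem, Lemma \ref{Lem b.1}(iv) and Fatou's lemma.
Its members satisfy $\|v(t)\|_{H^1}\le\|u_0\|_{H^2}+1$.
Below, $K,K_0,K_1$ and $c$ depend only on the data, whereas $K_R$ may also depend on $R_1,R_2$. None of them depends on $T'$.

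For $v\in\K$ let $\rho$ be the density given by Lemma \ref{Lem b.2}, and put $h=f-(v\cdot\nabla)v$.
Sobolev's inequalities give
\begin{equation}
\|h(0)\|_2\le K,\quad\sup_t\|h\|_2\le K(1+R_2^{1/2}),\quad\|h\|_{L^\infty(0,T';L^6)}+\|h'\|_{L^2(0,T';L^2)}\le K_R.\label{e.2}
\end{equation}
The middle bound uses $\|(v\cdot\nabla)v\|_2\le C\|v\|_{H^1}^{3/2}\|v\|_{H^2}^{1/2}$.

\begin{Prob}{NS$_v$}
Find $u\in H^1(0,T';V)$ with $u(0)=u_0$, and friction forces $\xi(t)$ for $u(t)$, such that for a.e.~$t$
\[
(\rho u',w)+a_0(u,w)+(\xi,w)_\Gamma=(P(\rho),\dv w)+(\rho h,w)\qquad(\forall w\in V).
\]
\end{Prob}
This problem has at most one solution.
Indeed, the difference $w$ of two solutions satisfies
\[
\frac12\frac d{dt}\int_\Omega\rho|w|^2+a_0(w,w)\le\int_\Omega\rho\,(v\cdot\nabla)w\cdot w,
\]
and \eqref{b.1} and Gronwall's inequality apply.

To construct a solution, choose increasing finite-dimensional spaces $V_m$ whose union is dense in $V$.
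Let $\epsilon=1/m$ and $\psi_\epsilon(z)=(|z|^2+\epsilon^2)^{1/2}$.
As in \cite[Section 3.3]{K13}, we adapt the initial velocity to the regularized friction.
Let $u_{0m}$ minimize over $V_m$ the functional
\[
J_\epsilon(w)=\frac12a_0(w,w)+\frac12(\rho_0w,w)+\int_\Gamma g(0)\psi_\epsilon(w)-(P(\rho_0),\dv w)-(\sqrt{\rho_0}\,b_0+\rho_0u_0,w).
\]
By (A4) and Green's formula, $u_0$ minimizes $J_0$ over $V$.
Since $0\le J_\epsilon-J_0\le C\epsilon$ and the spaces $V_m$ exhaust $V$, we have $J_0(u_{0m})\to J_0(u_0)$.
By \eqref{b.1}, $J_0$ is strongly convex, so $u_{0m}\to u_0$ in $H^1$.

\begin{Prob}{NS$_v^m$}
Find $u_m:[0,T']\to V_m$ with $u_m(0)=u_{0m}$ such that, for all $w\in V_m$,
\begin{equation}
((\rho+\epsilon)u_m',w)+a_0(u_m,w)+(g\nabla\psi_\epsilon(u_m),w)_\Gamma=(P(\rho),\dv w)+(\rho h,w).\label{e.3}
\end{equation}
\end{Prob}
This is a system of ordinary differential equations with a positive definite mass matrix and a globally Lipschitz nonlinearity.
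Its coefficients are $H^1$ in time, by Lemma \ref{Lem b.2} and \eqref{e.2}.
It therefore has a solution $u_m\in H^2(0,T';V_m)$.

\subsection{Proof of existence}
\begin{Prop}\label{Prop e.2}
There is $K_0\ge1$ with the following property.
For any $R_1,R_2$, all sufficiently small $T'$, and every $v\in\K$, Problem {\rm NS}$_v$ has a solution with
\begin{equation}
\|\sqrt\rho\,u'\|_{L^\infty(0,T';L^2)}\le K_0,\qquad\|u'\|_{L^2(0,T';H^1)}\le K_0.\label{e.4}
\end{equation}
\end{Prop}
\begin{proof}
Put $y=\int_\Omega(\rho+\epsilon)|u_m'|^2$.
Subtracting the Euler equation for $u_{0m}$ from \eqref{e.3} at $t=0$, we find
\[
((\rho_0+\epsilon)u_m'(0),w)=\big(\rho_0h(0)-\sqrt{\rho_0}\,b_0+\rho_0(u_{0m}-u_0),w\big)\qquad(\forall w\in V_m).
\]
The choice $w=u_m'(0)$ gives $y(0)\le K$ for large $m$.

Now differentiate \eqref{e.3} in time and take $w=u_m'$.
The Hessian of $\psi_\epsilon$ is nonnegative, $|\nabla\psi_\epsilon|\le1$, and $\rho'=-\dv(\rho v)$. Hence
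\begin{align*}
\frac12y'+a_0(u_m',u_m')\le{}&-\int_\Omega\rho\,(v\cdot\nabla)u_m'\cdot u_m'+\int_\Gamma|g'||u_m'|\\
&+(P(\rho)',\dv u_m')+(\rho'h+\rho h',u_m').
\end{align*}
By Lemma \ref{Lem b.2}, \eqref{e.2} and $|(\rho'h,u_m')|\le\|\rho'\|_2\|h\|_3\|u_m'\|_6$, the right-hand side is at most
\[
K_R(1+\sqrt y)\|u_m'\|_{H^1}+K\|h'\|_2\sqrt y.
\]
Using \eqref{b.1} with $\varrho=\rho(t)$, we get
\[
y'+c\|u_m'\|_{H^1}^2\le K_R(1+\|h'\|_2)(1+y).
\]
The integral of $K_R(1+\|h'\|_2)$ over $(0,T')$ is at most $K_R\sqrt{T'}$, which is less than $1$ for small $T'$.
Gronwall's inequality then gives \eqref{e.4} for $u_m$, with $K_0$ independent of $R_1,R_2$.

Along a subsequence, $u_m\rightharpoonup u$ in $H^1(0,T';V)$, the traces converge strongly in $L^2(\Gamma\times(0,T'))$, and $g\nabla\psi_\epsilon(u_m)\rightharpoonup\xi$ weakly-$*$ in $L^\infty$.
The limit $\xi$ is tangential and $|\xi|\le g$.
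Since $|\nabla\psi_\epsilon(z)\cdot z-|z||\le\epsilon$, we also have $\xi\cdot u=g|u|$.
The other terms of \eqref{e.3} are linear in $u_m$.
So $u$ solves Problem NS$_v$, and \eqref{e.4} follows by lower semicontinuity.
\end{proof}

\begin{Prop}\label{Prop e.3}
For suitable $R_1,R_2,T'$, the map $v\mapsto u$ has a fixed point in $\K$, and this fixed point yields a strong solution.
\end{Prop}
\begin{proof}
Take $R_1=K_0$. Then $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}+1$.
For a.e.~$t$, the velocity $u(t)$ solves Problem L with $p=P(\rho)$ and $F=\rho(h-u')$.
By Theorem \ref{Thm d.1}(i), \eqref{e.2} and \eqref{e.4},
\[
\|u(t)\|_{H^2}\le K_1(1+R_2^{1/2}).
\]
We fix $R_2$ so large that the right-hand side is at most $R_2$.
Next,
\[
\|\rho u'\|_4\le\|\rho u'\|_2^{1/4}\|\rho u'\|_6^{3/4}\le K\|u'\|_{H^1}^{3/4}.
\]
Theorem \ref{Thm d.1}(ii) therefore gives
\[
\|\nabla u(t)\|_\Y\le K_R\big(1+\|u'(t)\|_{H^1}^{3/2}\big).
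\]
Thus $\nabla u$ is bounded by $K_R$ in $L^{4/3}(0,T';\Y)$, and $\int_0^{T'}\|\nabla u\|_\Y\,dt\le K_R\,(T')^{1/4}$.
For small $T'$ we conclude that $u\in\K$.

The map is continuous in $C([0,T'];H^1)$.
Indeed, let $v_l\to v$ in $\K$.
By Lemma \ref{Lem b.2}, the densities $\rho_l$ are uniformly bounded and precompact in $C([0,T'];L^2)$.
Every limit solves the continuity equation for $v$, so $\rho_l\to\rho$.
A subsequence of $u_l$ converges in $C([0,T'];H^1)$ and weakly in $H^1(0,T';V)$, and the friction forces converge weakly-$*$.
These convergences suffice to pass to the limit in \eqref{b.2} and in Problem NS$_{v_l}$.
The limit is the unique solution of Problem NS$_v$, which proves continuity.

Schauder's theorem now provides $u=v\in\K$.
The pair $(\rho,u)$ satisfies \eqref{e.1}, and the bounds above place it in the class \eqref{a.5}.
\end{proof}
Theorem \ref{Thm e.1} follows from Propositions \ref{Prop e.1} and \ref{Prop e.3}.

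\subsection{Weak-strong uniqueness}
Let $P(s)=\kappa s^\gamma$ with $\kappa>0$ and $\gamma>3/2$, and put $\Pi(s)=P(s)/(\gamma-1)$.
Weak solutions were introduced in \cite{NOS23}.
We use the formulation of \cite[Definition 1.1]{T26}, with a force in place of the noise, and keep only the conditions that we need.

\begin{Def}\label{Def e.1}
A pair $(\varrho,v)$ is a \emph{weak solution} if the following hold.

(i) $\varrho\ge0$, $v\in L^2(0,T;V)$ and $\sqrt\varrho\,v\in L^\infty(0,T;L^2)$.
The functions $\varrho$ and $\varrho v$ are weakly continuous in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$, with initial values $\rho_0$ and $\rho_0u_0$.

(ii) For $b(s)=s$, and for each $b\in C^1([0,\infty))$ that is constant for large $s$,
\[
\partial_tb(\varrho)+\dv(b(\varrho)v)=\big(b(\varrho)-\varrho\,b'(\varrho)\big)\dv v,\qquad b(\varrho)|_{t=0}=b(\rho_0),
\]
weakly, with test functions in $C_c^\infty(\overline\Omega\times[0,T))$.

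(iii) For a.e.~$t$ and all $\varphi\in C_c^\infty(\overline\Omega\times(0,t))$ with $\varphi\cdot n=0$ on $\Gamma$,
\begin{align*}
\Big[\int_\Omega\tfrac12\varrho|v|^2+\Pi(\varrho)\Big]_0^t\le\int_0^t\Big\{&a_0(v,\varphi-v)-(\varrho f,\varphi-v)+\int_\Gamma g(|\varphi|-|v|)\\
&-\int_\Omega\big(\varrho v\cdot\varphi'+\varrho v\otimes v:\nabla\varphi+P(\varrho)\dv\varphi\big)\Big\}.
\end{align*}
\end{Def}

\begin{Thm}\label{Thm e.2}
Assume {\rm(A1)--(A4)} and $\inf\rho_0>0$, and let $(\rho,u)$ be a strong solution on $(0,T')$.
Then every weak solution with the same data equals $(\rho,u)$ on $(0,T')$.
\end{Thm}
\begin{proof}
We use the relative energy method of \cite{FJN12}.
Since $\nabla\rho$ is only a multiplier, we truncate $\varrho$ in the cross term.
By \eqref{b.3}, $\rho$ is bounded away from zero.
Choose $b$ as in (ii), constant for large $s$, with $0\le b(s)\le s$ everywhere and $b(s)=s$ for $s\le s_0:=2\sup\rho$.
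Put $w=v-u$ and
\[
e=\Pi(\varrho)-b(\varrho)\Pi'(\rho)+P(\rho),\qquad\mathcal E=\int_\Omega\big(\tfrac12\varrho|w|^2+e\big).
\]
Then $\mathcal E$ is bounded and $\mathcal E(0)=0$.
Moreover $e\ge\Pi(\varrho)-\Pi(\rho)-\Pi'(\rho)(\varrho-\rho)$.
Hence $e\ge c|\varrho-\rho|^2$ where $\varrho\le s_0$, and $e\ge c(1+\varrho^\gamma)$ elsewhere.
Here and below the constants depend on both solutions.

In (iii) take for $\varphi$ the product of $u$ and a cutoff in time, and let the cutoff tend to $1$ on $(0,t)$.
Test (ii) with $\frac12|u|^2$ for the identity function, and with $\Pi'(\rho)$ for our $b$.
These choices are justified by mollification, first in space and then in time.
Near $\Gamma$ one mollifies in the charts of Section 4.2, after an odd reflection of the normal component and an even reflection of the others.
To pass to the limit one uses that $\varrho v\in L^\infty(0,T';L^{6/5})$, $u'\in L^2(0,T';L^6)$, $\nabla u\in L^1(0,T';L^\infty)$, and that $\rho'$ and $\nabla\rho$ are bounded in $L^2$.

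Next, \eqref{b.2} gives $\int_\Gamma g(|u|-|v|)\le-(\xi,w)_\Gamma$, and we express $(\xi,w)_\Gamma$ by \eqref{e.1}.
We also use
\[
\nabla P(\rho)=\rho\nabla\Pi'(\rho),\qquad\frac d{dt}\int_\Omega P(\rho)=\int_\Omega\big(P(\rho)-\rho P'(\rho)\big)\dv u.
\]
With $Q=u'+(u\cdot\nabla)u-f\in L^2(0,T';L^6)$, the sum of these relations is
\begin{align*}
\mathcal E(t)+\int_0^ta_0(w,w)\le-\int_0^t\!\!\int_\Omega\Big\{&(\varrho-\rho)Q\cdot w+\varrho\,(w\cdot\nabla)u\cdot w+(b(\varrho)-\rho)\,w\cdot\nabla\Pi'(\rho)\\
&+\big(P(\varrho)-P(\rho)-P'(\rho)(b(\varrho)-\rho)\big)\dv u\\
&+\big(b(\varrho)-\varrho b'(\varrho)\big)\Pi'(\rho)\,(\dv u+\dv w)\Big\}.
\end{align*}
The coefficients of $\dv u$ are bounded by $Ke$.
So are $|b(\varrho)-\rho|^2$ and $|b(\varrho)-\varrho b'(\varrho)|^2$.
Since $\gamma>3/2$ and $\mathcal E$ is bounded, $\|\varrho-\rho\|_{3/2}\le K\mathcal E^{1/2}$.
Finally $\|w\cdot\nabla\Pi'(\rho)\|_2\le K\|w\|_{H^1}$, because $\rho$ is bounded in $\Y$.
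The integral over $\Omega$ is therefore at most
\[
K(1+\|Q\|_6)\,\mathcal E^{1/2}\|w\|_{H^1}+K\|\nabla u\|_\infty\,\mathcal E
\]
in absolute value.
By \eqref{b.1} with the weight $\varrho$ and Gronwall's inequality, $\mathcal E=0$.
Thus $\varrho=\rho$ and $v=u$.
\end{proof}

\section{Concluding Remarks}
The constant in Lemma \ref{Lem d.3} degenerates when $(1-3k)\inf g$ tends to zero.
Our results therefore cover neither thresholds that vanish on part of the wall nor the incompressible limit $\lambda\to\infty$, for which $k\to1/3$.
Proposition \ref{Prop c.1} itself remains valid at $k=1/3$.

For $\rho_0\in W^{1,q}(\Omega)$, $q>3$, we have shown that the density stays in $\Y$, but not that it stays in $W^{1,q}(\Omega)$.
The latter would require control of $\nabla^2u$ in $L^q$, integrably in time.
Remark \ref{Rem d.1} shows that such a bound cannot be expected for $q\ge4$, and that for $3<q<4$ it does not follow from a polynomial stationary estimate.
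Global existence for large data is not addressed here.

\begin{thebibliography}{99}
\bibitem{B72} H.~Brezis, \emph{Probl\`emes unilat\'eraux}, J. Math. Pures Appl. \textbf{51} (1972), 1--168.
\bibitem{CCK04} Y.~Cho, H.~J.~Choe and H.~Kim, \emph{Unique solvability of the initial boundary value problems for compressible viscous fluids}, J. Math. Pures Appl. \textbf{83} (2004), 243--275.
\bibitem{DK17} H.~Dong and S.~Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.
\bibitem{E00} S.~Eilertsen, \emph{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. \textbf{38} (2000), 53--75.
\bibitem{FJN12} E.~Feireisl, B.~J.~Jin and A.~Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system}, J. Math. Fluid Mech. \textbf{14} (2012), 717--730.
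\bibitem{FN09} E.~Feireisl and A.~Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.
\bibitem{F94} H.~Fujita, \emph{A mathematical analysis of motions of viscous incompressible fluid under leak or slip boundary conditions}, RIMS K\^oky\^uroku \textbf{888} (1994), 199--216.
\bibitem{K13} T.~Kashiwabara, \emph{On a strong solution of the non-stationary Navier-Stokes equations under slip or leak boundary conditions of friction type}, J. Differential Equations \textbf{254} (2013), 756--778.
\bibitem{K26} T.~Kashiwabara, \emph{Local-in-time strong solvability of Navier-Stokes type variational inequalities by Rothe's method}, arXiv:2601.09190.
\bibitem{KNP20} O.~Kreml, \v S.~Ne\v casov\'a and T.~Piasecki, \emph{Local existence of strong solutions and weak-strong uniqueness for the compressible Navier-Stokes system on moving domains}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2255--2300.
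\bibitem{LM10} G.~Luo and V.~G.~Maz'ya, \emph{Wiener type regularity of a boundary point for the 3D Lam\'e system}, Potential Anal. \textbf{32} (2010), 133--151.
\bibitem{MS09} V.~G.~Maz'ya and T.~O.~Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.
\bibitem{NOS23} \v S.~Ne\v casov\'a, J.~Ogorza{\l}y and J.~Scherz, \emph{The compressible Navier-Stokes equations with slip boundary conditions of friction type}, Z. Angew. Math. Phys. \textbf{74} (2023), Paper No.~188.
\bibitem{NOS24} \v S.~Ne\v casov\'a, J.~Ogorza{\l}y and J.~Scherz, \emph{Dissipative solutions to the model of a general compressible viscous fluid with the Coulomb friction law boundary condition}, arXiv:2402.13401.
\bibitem{S04} N.~Saito, \emph{On the Stokes equation with the leak and slip boundary conditions of friction type: regularity of solutions}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 345--383.
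\bibitem{Sol76} V.~A.~Solonnikov, \emph{Solvability of the initial-boundary value problem for the equations of motion of a viscous compressible fluid}, Zap. Nauchn. Sem. LOMI \textbf{56} (1976), 128--142.
\bibitem{SW71} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
\bibitem{T26} R.~Tsuboya, \emph{Stochastically forced compressible Navier-Stokes equations with slip boundary conditions of friction type}, arXiv:2601.15768.
\end{thebibliography}
\end{document}
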